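# WHEN INVARIANCE SOLVES THE INCIDENTAL PARAMETER PROBLEM

Claude

*Autonomous unpublished manuscript*

This paper characterizes the models in which invariance reduces the incidental parameters to a fixed dimension, as proposed in [*Ann. Statist.* **37** (2009) 3660–3696]. Consider $N$ independent units, each with its own finite-dimensional parameter. If some group yields a continuous maximal invariant of dimension $k$, then all but at most $k$ units are products of a Gaussian shift and a transitive group model. No differentiability or moment conditions are needed. For identical units this structure is also sufficient. The invariant likelihood is then a noncentral Wishart likelihood, times a normal likelihood for a sample mean, times a product over units. Under standard conditions its maximizer is consistent, asymptotically normal and efficient.

Logit, probit, Poisson and Tobit panels admit no such group, even one that preserves the model only asymptotically. The proofs rest on a unique factorization theorem for statistical experiments.

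**1. Introduction.** When each unit in a sample brings its own nuisance parameter, maximum likelihood can be inconsistent for the parameter the units share [21]. Moreira [20] proposes a general remedy. One looks for a group that preserves the model and the structural parameter, and whose maximal invariant in the parameter space has a dimension free of the sample size. The likelihood of the invariant data is then maximized. This gives the maximum invariant likelihood estimator (MILE).

The examples in [20] are of two kinds. In the first, a group acts within each unit and removes its incidental parameter. In the second, the errors are normal and an orthogonal group mixes the units. The invariant likelihood is then Wishart and does not factorize. Moreira leaves open the behavior of MILE for other nonfactorizing likelihoods, and asks whether invariance delivers consistency and optimality in general.

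Later work has developed each kind. Chamberlain and Moreira [3] obtain Wishart likelihoods and minimax rules for normal panels with several effects. Zhang [25] studies translation groups with nonnormal errors, and lists bounded dimension of the maximal invariant among the requirements for an exact solution. Conditions for a given model to be invariant under a Lie group go back to [2] and [10], and [4] relates such groups to isometries of the Fisher metric. To our knowledge, it has remained unknown which incidental parameter models admit a suitable group. The difficulty is that the group may mix all units nonlinearly and may change with $N$.

We show that, for independent units with finite-dimensional parameters and common support, the two known mechanisms and their combination are the only ones. The result plays the role for invariance that the Koopman–Pitman–Darmois theorem plays for sufficiency: a reduction to fixed dimension determines the form of the model.

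Section 2 sets out the framework. Section 3 proves that an indecomposable non-Gaussian factor of an experiment is prime, meaning that it lies inside a single factor of every other product decomposition. This determines the form of every symmetry of a product model.

Section 4 gives the characterization. For identical units there is a dichotomy: the smallest dimension of a maximal invariant is either bounded in $N$ or at least $N$ for every $N$. We also treat transformations that preserve the model only up to a vanishing error.

Section 5 turns to estimation with identical units. Whenever some group achieves a fixed dimension, so does an explicit canonical group. We derive its invariant likelihood and prove consistency, asymptotic normality and optimality of MILE.

Section 6 concludes. All proofs are in the Appendix.

**2. Models and symmetries.** A *model* is a family $\{P_{\gamma,\eta}:\gamma\in\Gamma,\eta\in H\}$ of mutually absolutely continuous probability measures such that $\eta\mapsto P_{\gamma,\eta}$ is one-to-one for each $\gamma$. Here $\gamma$ is structural, $\eta$ is incidental, and $\Gamma$ is an arbitrary set. We write $\vartheta=(\gamma,\eta)$ and denote densities by $p_\vartheta$.

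A *weight* $w$ is a finitely supported probability measure on $\Gamma\times H$. Its marginal on $\Gamma$ is $w_\Gamma$. The log Hellinger transform and the normalized geometric mean are

$$h(w)=\ln\int\prod_\vartheta p_\vartheta^{w(\vartheta)}\in(-\infty,0],\qquad dQ_w=e^{-h(w)}\prod_\vartheta p_\vartheta^{w(\vartheta)}.$$

The measures $Q_w$ include every $P_\vartheta$. Two models on the same parameter set have the same $h$ if and only if their likelihood ratio processes have the same laws; that is, they are equivalent experiments (e.g., [18, 22]).

DEFINITION 2.1. A bijection $\phi$ of $H$ is a *symmetry* if $h(\phi w)=h(w)$ for all $w$, where $\phi w$ is the image of $w$ under $(\gamma,\eta)\mapsto(\gamma,\phi\eta)$. The model is *transitive* if its symmetries act transitively on $H$.

DEFINITION 2.2. A model is *regular* if $H$ is locally compact, path-connected and homeomorphic to a subset of a Euclidean space, and, for each $\gamma$, the map $\eta\mapsto P_{\gamma,\eta}$ is a homeomorphism onto its image in total variation.

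*Comments.* 1. If a bimeasurable transformation of the data carries $P_{\gamma,\eta}$ to $P_{\gamma,\phi\eta}$ for all $(\gamma,\eta)$, then $\phi$ is a symmetry. Hence every group allowed by Definition 2.1 of [20] acts by symmetries. So does a group that acts only on a sufficient statistic.

2. Conversely, let $\mathcal S$ be the $\sigma$-field generated by the likelihood ratios. Re-indexing these ratios by a symmetry $\phi$ defines an automorphism $\tau_\phi$ of the $\mathcal S$-measurable random variables, modulo null sets. It satisfies $E_{\gamma,\phi\eta}\tau_\phi F=E_{\gamma,\eta}F$. Invariance of statistics refers to this action.

**3. Unique factorization of experiments.** The transform $h$ is additive over independent units. We take additivity as the definition of a product.

DEFINITION 3.1. A *factorization* is an identification $H=H_1\times\cdots\times H_n$ under which

$$h(w)=\sum_{a=1}^n h_a(w_a)$$

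for some functions $h_a$, where $w_a$ is the marginal of $w$ on $\Gamma\times H_a$. *Factor* $a$ is the submodel obtained by fixing the other coordinates. A model is *indecomposable* if every factorization has exactly one factor with more than one point.

DEFINITION 3.2. A model is *Gaussian* if $H$ can be identified with $\mathbb R^r$ so that

$$\ln(p_{\gamma,\zeta}/p_{\gamma,0})=\zeta'X_\gamma-\kappa_\gamma(\zeta),\qquad\zeta\in\mathbb R^r,\tag{3.1}$$

where $\kappa_\gamma$ is nonrandom and the vectors $X_\gamma$, $\gamma\in\Gamma$, are jointly normal under every $Q_w$.

The basic example is $N(\mu_\gamma+A_\gamma\zeta,\Sigma_\gamma)$.

An *isomorphism* between models with transforms $h$ and $\widetilde h$ is a bijection $\psi$ of their incidental parameter sets such that $\widetilde h(\psi w)=h(w)+c(w_\Gamma)$ for some function $c$. Up to isomorphism, a factor does not depend on where the other coordinates are fixed. Isomorphisms preserve all the properties just defined (Lemma A.1).

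THEOREM 3.1. *Let $H=H_1\times H_2$ be a factorization of an arbitrary model, and suppose the first factor is regular, indecomposable and not Gaussian. Let $H=H_1'\times\cdots\times H_n'$ be any other factorization. Then there is an index $b$ such that:*

(a) *$\eta_1$ is a function of $\eta_b'$, and changing $\eta_1$ with $\eta_2$ fixed leaves $\eta_c'$ unchanged for all $c\neq b$;*

(b) *if factor $b$ is indecomposable, then $\eta_b'\mapsto\eta_1$ is an isomorphism.*

COROLLARY 3.1. *Every regular model has a factorization*

$$H=\mathbb R^r\times\Xi_1\times\cdots\times\Xi_m$$

*in which the first factor is Gaussian and the others are indecomposable and not Gaussian. For any such factorization, every symmetry has the form*

$$\phi(\zeta,\xi_1,\ldots,\xi_m)=(\phi_0(\zeta),\psi_1(\xi_{\pi(1)}),\ldots,\psi_m(\xi_{\pi(m)})),$$

*where $\phi_0$ is affine, $\pi$ is a permutation and the $\psi_a$ are isomorphisms.*

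*Comments.* 1. For a single distribution on a Euclidean space, linear decompositions into independent parts are unique apart from a normal component. This is the Darmois–Skitovich theorem, as extended by [11]; see also [5]. Related results for nonlinear mixtures, such as [15], assume smoothness and sufficient variability. Here the object is a family of distributions on an arbitrary space. The proof must also split the parameter set, and show that its Gaussian part is a full vector space.

2. The form of the corollary follows de Rham's decomposition of a Riemannian manifold [6] and its metric analogues [8, 9]. The cumulant step in our proof adapts Harrison's argument [13] that the center of a nondegenerate form of degree at least three is commutative.

**4. The models solved by invariance.** Consider independent units $i=1,\ldots,N$ with regular models $P^i_{\gamma,\eta_i}$, $\eta_i\in H_i$. The units may differ, for example through covariates on which we condition. The *product model* is $\bigotimes_iP^i_{\gamma,\eta_i}$, with $\eta\in H_1\times\cdots\times H_N$.

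DEFINITION 4.1. A model is *Gaussian–transitive* if it has a factorization $H=\mathbb R^r\times\Xi$ whose first factor is Gaussian and whose second is transitive. Either factor may be a single point.

THEOREM 4.1. (a) *Let $\lambda:H_1\times\cdots\times H_N\to\mathbb R^k$ be continuous. Suppose that any two points with the same value of $\lambda$ are related by a symmetry of the product model. Then all but at most $k$ units are Gaussian–transitive.*

(b) *Suppose the units are $N\geq2$ copies of one Gaussian–transitive model, with $\eta_i=(\zeta_i,\xi_i)$. Let $G$ be the symmetry group of $\Xi$, and let $O_N^1$ be the group of $N\times N$ orthogonal matrices that fix the vector of ones. Let $O_N^1$ act on the matrix $(\zeta_1,\ldots,\zeta_N)'$ and let $G^N$ act on $(\xi_1,\ldots,\xi_N)$. Then $O_N^1\times G^N$ acts by symmetries. It has the continuous maximal invariant $\lambda=(\bar\zeta,\Lambda)$, of dimension $r(r+3)/2$, where*

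$$\bar\zeta=\frac1N\sum_i\zeta_i,\qquad\Lambda=\frac1{N-1}\sum_i(\zeta_i-\bar\zeta)(\zeta_i-\bar\zeta)'.$$

*Comments.* 1. Part (a) applies to a continuous maximal invariant of any group. With identical units, a dimension $k<N$ at a single sample size therefore implies a bounded dimension at all sample sizes.

2. The count in (a) is sharp. Combine $k$ arbitrary units having scalar parameters with $N-k$ transitive units, and take $\lambda=(\eta_1,\ldots,\eta_k)$.

3. Suppose the units are identical and not Gaussian, and $H$ is an interval. An interval contains no square, so the unit is indecomposable. By Corollary 3.1, the largest group consists of permutations and symmetries within units. Its maximal invariant is the empirical distribution of the within-unit orbits of the $\eta_i$. Invariance then leaves an unknown distribution of effects, as in the approach of Kiefer and Wolfowitz [16].

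4.1. *Approximate invariance.* Asymptotic arguments often need only approximate symmetry. Fix a value of $\gamma$ and omit it from the notation. Take identical units, and write $P_\eta^N$, $\eta\in H^N$, for the product model. A bijection $\phi$ of $H^N$ is an *$\varepsilon$-symmetry* if there are Markov kernels $K$ and $K'$ with

$$\sup_\eta\|KP^N_\eta-P^N_{\phi\eta}\|\leq\varepsilon,\qquad\sup_\eta\|K'P^N_{\phi\eta}-P^N_\eta\|\leq\varepsilon$$

in total variation. The unit is *proper* if, for fixed $o\in H$, the sequences $P_{\eta_j}$ and $P_o$ are not mutually contiguous whenever $\eta_j$ eventually leaves every compact subset of $H$. This is automatic when $H$ is compact.

THEOREM 4.2. *Let the unit be regular and proper, let $k$ be fixed, and let $\varepsilon_N\to0$. Suppose there are continuous maps $\lambda_N:H^N\to\mathbb R^k$ such that any two points with the same value of $\lambda_N$ are related by an $\varepsilon_N$-symmetry. Then $\{P_\eta:\eta\in H\}$ is Gaussian–transitive.*

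*Comment.* The transformations may be randomized, may depend on $\gamma$, and need not form a group. The conclusion concerns one value of $\gamma$ at a time, so it is weaker than that of Theorem 4.1.

4.2. *Examples.* We first consider limited dependent variables.

PROPOSITION 4.1. *In a regular model, suppose that $P_{\gamma,\eta}\{y\}$ is positive and not constant in $\eta$, for some $\gamma$ and some outcome $y$. Then neither the model nor its restriction to this $\gamma$ is Gaussian–transitive.*

Consider a static or dynamic logit, probit, Poisson or Tobit panel with an effect $\eta\in\mathbb R$ added to the index. The probability of the all-zero outcome decreases continuously and strictly from one to zero. The unit is therefore regular and proper, and the proposition applies. Every continuous maximal invariant has dimension at least $N$, and approximate symmetries cannot yield a fixed dimension. In particular, the conditional likelihoods for logit and Poisson panels (e.g., [1]) do not arise from a group that preserves these models and removes their effects.

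We next revisit the dynamic panel of [20].

PROPOSITION 4.2. *Let $y_t=\rho y_{t-1}+\eta+\sigma u_t$ for $t=1,\ldots,T$, with $T\geq2$, $y_0=0$ and $\eta\in\mathbb R$. Let the $u_t$ be i.i.d. with a positive continuous density $f$. Let $\gamma=(\rho,\sigma)$, where $\rho$ takes at least two values. The model is Gaussian–transitive if and only if $f$ is normal.*

Thus the dimension falls to one for centered normal errors [20], and stays at least $N$ for every nonnormal $f$.

*Comment.* Finite dimension of $\eta_i$ cannot be dropped from Theorem 4.1. Let unit $i$ observe a Poisson process on $[0,1]$ with an arbitrary positive integrable intensity $\eta_i$. Place the $N$ intervals end to end. Time changes of $[0,N]$ give symmetries with the scalar maximal invariant $\sum_i\int\eta_i$. Yet the proof of Proposition 4.1, applied to the empty configuration, shows that the unit is not Gaussian–transitive.

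**5. The maximum invariant likelihood estimator.** Take identical Gaussian–transitive units. By Theorem 4.1, these are all the identical regular units to which the method applies.

We apply the group of Theorem 4.1(b) in two steps. First, unit $i$ is reduced to its $G$-invariant data $M_i$; formally, we restrict to the $\sigma$-field $\mathcal M$ of $G$-invariant events in $\mathcal S$. Second, we reduce by $O_N^1$.

Assume that the components of the vectors $X_\gamma$ in (3.1) span a finite-dimensional space modulo constants, and let the vector $X$ be a basis. Then

$$X\sim N(\mu_\gamma+A_\gamma\zeta,\Sigma_\gamma),$$

with $\Sigma_\gamma$ nonsingular and $A_\gamma$ of rank $r$. Put $n=N-1$ and $W=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)'$. Let $\theta=(\gamma,\bar\zeta,\Lambda)$.

THEOREM 5.1. (a) *The statistic $X_i$ is a function of $M_i$. The conditional density $b_\gamma(M_i)$ of $M_i$ given $X_i$ does not depend on $\eta_i$. The model for $M_i$ has parameter $(\gamma,\zeta_i)$ and is Gaussian.*

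(b) *For $n\geq r$, and omitting the subscript $\gamma$ on $\mu$, $A$ and $\Sigma$, the invariant likelihood is proportional to*

$$\begin{aligned}L_N(\theta)={}&\prod_{i=1}^Nb_\gamma(M_i)\cdot|\Sigma|^{-N/2}\exp\Big\{-\frac N2(\bar X-\mu-A\bar\zeta)'\Sigma^{-1}(\bar X-\mu-A\bar\zeta)\Big\}\\&\times\exp\Big\{-\frac n2\operatorname{tr}\Sigma^{-1}(W+A\Lambda A')\Big\}\,J_n\big((A'\Sigma^{-1}W\Sigma^{-1}A)^{1/2}\Lambda^{1/2}\big).\end{aligned}\tag{5.1}$$

*Here $J_n(C)=E\exp(n\operatorname{tr}CU)$, where $U$ is the upper left $r\times r$ block of a Haar-distributed $n\times n$ orthogonal matrix.*

The terms after the product are the likelihood of a normal mean $\bar X$ and an independent noncentral Wishart matrix $nW$, of the kind derived in [3]. They are absent if $r=0$. No other nonfactorizing likelihood is needed.

Define MILE as $\widehat\theta_N=\arg\max_{\theta\in\Theta}L_N(\theta)$, with $\Theta$ compact. Let

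$$\widehat m=(\bar X,\operatorname{vech}W),\qquad m(\theta)=E\widehat m=(\mu+A\bar\zeta,\operatorname{vech}(\Sigma+A\Lambda A')).$$

Suppose the true values $\theta_N^*$ converge to $\theta^*$. Let $\dot m$ be the Jacobian of $m$ at $\theta^*$. Let $\Omega=\lim N\operatorname{Var}(\widehat m)$, which is nonsingular because it dominates its value at $\Lambda=0$. With $s_\gamma=\partial\ln b_\gamma/\partial\gamma$, define

$$\mathcal I=\dot m'\Omega^{-1}\dot m+\operatorname{diag}(\mathcal I_b,0),\qquad\mathcal I_b=\int E_{\gamma^*,\zeta}(s_{\gamma^*}s_{\gamma^*}')\,d\nu(\zeta).$$

Here $\nu$ is the law of $\bar\zeta^*+\Lambda^{*1/2}\epsilon$, with $\epsilon$ uniform on $\{-1,1\}^r$.

We impose the usual conditions of likelihood theory:

(i) $\Gamma$ is open in a Euclidean space, $\theta^*\in\operatorname{int}(\Theta)$, and $\Lambda^*$ and $\mathcal I$ are nonsingular.

(ii) $\mu_\gamma$, $A_\gamma$, $\Sigma_\gamma$ and $\ln b_\gamma$ are twice continuously differentiable in $\gamma$. On each compact set of $\gamma$, the function $\ln b_\gamma$ and its first two derivatives have an envelope whose third moment is locally bounded in the true $(\gamma,\zeta)$.

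(iii) $E_\gamma(s_\gamma\mid X)=0$ and $E_\gamma(s_\gamma s_\gamma'+\partial s_\gamma/\partial\gamma'\mid X)=0$.

(iv) If $\theta\in\Theta$, $m(\theta)=m(\theta^*)$ and $b_\gamma=b_{\gamma^*}$ almost surely, then $\theta=\theta^*$.

THEOREM 5.2. *Assume* (i)–(iv) *and let $N\to\infty$.*

(a) *For every sequence of structural and incidental parameters with $\theta_N^*\to\theta^*$,*

$$\sqrt N(\widehat\theta_N-\theta_N^*)\to_dN(0,\mathcal I^{-1}).$$

(b) *The invariant likelihood is locally asymptotically normal at $\theta^*$ with information $\mathcal I$.*

(c) *Let $\ell$ be a bounded, continuous, bowl-shaped loss, and let $Z\sim N(0,(\mathcal I^{-1})_{\gamma\gamma})$. Every sequence of estimators $\delta_N(M_1,\ldots,M_N)$ satisfies*

$$\lim_{c\to\infty}\liminf_{N\to\infty}\ \sup_{(\gamma,\eta):\,\|\theta-\theta^*\|\leq c/\sqrt N}E_{\gamma,\eta}\,\ell(\sqrt N(\delta_N-\gamma))\geq E\ell(Z),$$

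*and MILE attains equality.*

*Comments.* 1. The incidental parameters are restricted only through $(\bar\zeta,\Lambda)$. For instance, a single $\zeta_i$ may be of order $\sqrt N$.

2. The competitors in (c) need not be regular or rotation invariant. If $\Xi$ is a single point, as one may take it in both Wishart examples of [20], then $M_i$ is sufficient and the bound holds for all estimators.

**6. Conclusion.** For identical regular units, invariance yields a maximal invariant of fixed dimension exactly when the incidental parameter splits into a Gaussian mean and a parameter removed within the unit. In that case one canonical group suffices, and its MILE has the classical properties of maximum likelihood under classical conditions. Otherwise no group lowers the dimension below $N$.

Three cases are not settled here. For nonidentical units we prove necessity only. We do not treat supports that depend on the parameters. For infinite-dimensional incidental parameters, the Poisson example in Section 4.2 shows that a further mechanism exists, and it remains open whether there are others.

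## APPENDIX OF PROOFS

**Proofs of results stated in Section 3.** Define

$$d_\gamma(\eta,\widetilde\eta)=-\ln\int(p_{\gamma,\eta}\,p_{\gamma,\widetilde\eta})^{1/2}.$$

Then $(1-e^{-d_\gamma})^{1/2}$ is the Hellinger metric, which induces the total variation topology.

In a factorization, $h$ vanishes at point masses, so each $h_a(\delta_{\gamma,\eta_a})$ is constant in $\eta_a$. Hence $d_\gamma$ is the sum of the corresponding quantities for the factors. It follows that coordinate projections are continuous and that slices are closed. Factors of a regular model are therefore regular, and $H$ has the product topology. Finite products of regular units are also regular.

Let $\sigma$ be a finitely supported signed measure on $\Gamma\times H$ whose marginal on $\Gamma$ is zero. Put $v_\sigma=\sum_\vartheta\sigma(\vartheta)\ln p_\vartheta$. These variables are the linear combinations of the ratios $\ln(p_{\gamma,\eta}/p_{\gamma,\widetilde\eta})$. If $w$ charges every point in the support of $\sigma$, then for small $s$,

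$$\ln E_{Q_w}e^{sv_\sigma}=h(w+s\sigma)-h(w).\tag{A.1}$$

For any weights $w$ and $w'$, we have $Q_{(1-\varepsilon)w+\varepsilon w'}\to Q_w$ in total variation as $\varepsilon\to0$, by dominated convergence. Equality of laws, independence and joint normality all pass to such limits. When proving one of these properties for finitely many $v_\sigma$, we may therefore assume that $w$ charges all points involved. We do so without further mention.

LEMMA A.1. (a) *An isomorphism $\psi$ preserves $d_\gamma$, and the joint law of the $v_\sigma$ under $Q_w$ equals that of the $v_{\psi\sigma}$ under $Q_{\psi w}$. It preserves regularity, indecomposability, transitivity and the Gaussian property.*

(b) *An isomorphism of a model onto itself is a symmetry.*

(c) *A symmetry of a factor, extended by the identity on the other factors, is a symmetry of the model.*

PROOF. For part (a), point masses give $c(\delta_\gamma)=0$, so $d_\gamma$ is preserved. The weights $w$ and $w+s\sigma$ have the same marginal on $\Gamma$, so $c$ cancels in (A.1). This gives equality of laws. Definition 3.2 refers only to these laws. The other properties follow directly from their definitions.

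For part (b), iteration gives $h(\psi^jw)=h(w)+jc(w_\Gamma)$ for every integer $j$. Since $h\leq0$, we have $c=0$. Part (c) follows from additivity. □

Let $V$ be the vector space of the variables $v_\sigma$ modulo constants. Fix $o\in H$ and identify $\eta$ with

$$\big(\ln(p_{\gamma,\eta}/p_{\gamma,o})\big)_{\gamma\in\Gamma}\in V^\Gamma.$$

This map is one-to-one, so we regard $H$ as a subset of $V^\Gamma$ containing zero. The components of its elements span $V$. Linear maps on $V$ act on $V^\Gamma$ componentwise.

LEMMA A.2. (a) *A factorization defines linear projections $\Pi_a$ on $V$ with $\sum_a\Pi_a=1$. On $H$, the map $\Pi_a$ resets every coordinate except $a$ to its value at $o$. Under each $Q_w$ the spaces $\Pi_aV$ are independent, and the law of $\Pi_aV$ depends only on $w_a$.*

(b) *Conversely, let $e$ be a linear projection on $V$. Suppose that $eV$ and $(1-e)V$ are independent under every $Q_w$, and that $ex+(1-e)y\in H$ for all $x,y\in H$. Then $H=eH\times(1-e)H$ is a factorization.*

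PROOF. For part (a), the right-hand side of (A.1) equals

$$\sum_a\{h_a(w_a+s\sigma_a)-h_a(w_a)\},\tag{A.2}$$

where $\sigma_a$ is the marginal of $\sigma$ on $\Gamma\times H_a$. Let $\Pi_a\sigma$ be the image of $\sigma$ under the resetting map. Its $a$th marginal is $\sigma_a$. Its other marginals vanish, because the marginal of $\sigma$ on $\Gamma$ is zero.

All marginals of $\sigma-\sum_a\Pi_a\sigma$ thus vanish, and (A.2) gives

$$v_\sigma=\sum_av_{\Pi_a\sigma}\quad\text{almost surely}.\tag{A.3}$$

Expression (A.2) also shows that the families $\{v_{\Pi_a\sigma}\}_\sigma$ are independent across $a$, each with a law that depends only on $w_a$. If $v_\sigma$ is constant, then so is each independent summand in (A.3). Hence $\Pi_av_\sigma=v_{\Pi_a\sigma}$ is well defined on $V$.

For part (b), the sets $eH$ and $(1-e)H$ lie in $H$, and addition identifies their product with $H$. For $x\in eH$ and $y\in(1-e)H$,

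$$\frac{p_{\gamma,x+y}}{p_{\gamma,o}}=\frac{p_{\gamma,x}}{p_{\gamma,o}}\cdot\frac{p_{\gamma,y}}{p_{\gamma,o}}.$$

Indeed, the two sides are proportional, and both have mean one under $P_{\gamma,o}$ by independence. With $w^o=w_\Gamma\otimes\delta_o$,

$$h(w)=h(w^o)+\ln E_{Q_{w^o}}\prod_{\gamma,\eta}(p_{\gamma,\eta}/p_{\gamma,o})^{w(\gamma,\eta)}.\tag{A.4}$$

The expectation factors by independence, which gives additivity. □

PROOF OF THEOREM 3.1. Let $\Pi$ be the projection for $H_1$, and identify $H_1$ with $\Pi H$. Let $\Pi'$ be the projection for one factor of the second factorization. Put

$$\bar\Pi=1-\Pi,\qquad B=\Pi\Pi'\bar\Pi,\qquad B^*=\bar\Pi\Pi'\Pi,\qquad D=BB^*=B\Pi'\Pi.$$

We show that $H_1$ has a nontrivial Gaussian factor unless $D=0$.

*Step 1: under every $Q_w$, the space $DV$ is jointly normal and independent of $\ker D$.*

Let $V_w$ consist of the elements of $V$ with a finite moment generating function near zero under $Q_w$. By (A.1), we may assume that $V_w$ contains any given finite set. Independent summands of an element of $V_w$ also lie in $V_w$, so $\Pi$ and $\Pi'$ preserve $V_w$.

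Joint cumulants of order at least two are symmetric multilinear forms on $V_w$. Mixed cumulants of independent families vanish. Therefore

$$\operatorname{cum}(\Pi u,v,\ldots)=\operatorname{cum}(\Pi u,\Pi v,\ldots)=\operatorname{cum}(u,\Pi v,\ldots),$$

and the same holds for $\Pi'$. At order two, this says that both projections are self-adjoint for the covariance, which is an inner product on $V_w$. So $B^*$ is the adjoint of $B$, and $D$ is self-adjoint. At every order of three or more,

$$\operatorname{cum}(Bu,v,z,\ldots)=\operatorname{cum}(\Pi'\bar\Pi u,\Pi v,z,\ldots)=\operatorname{cum}(\bar\Pi u,\Pi v,\Pi'z,\ldots)=0.$$

Thus every such cumulant with an argument in $DV_w$ vanishes. In addition, $\operatorname{Cov}(Du,v)=0$ when $Dv=0$. Cumulants determine joint laws on $V_w$, and the claim follows.

We record two consequences of the adjoint relations. First, $D^2v=0$ implies $Dv=0$. Second, $D=0$ implies $B^*=B=0$, and hence $\Pi\Pi'=\Pi'\Pi$.

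*Step 2: $H$ is invariant under translation by elements of $DH$.*

Take $x,y,z\in H$. Because $H$ is a product in both factorizations, it contains

$$u=\Pi'(\Pi x+\bar\Pi y)+(1-\Pi')(\Pi x+\bar\Pi z)=\Pi x+\bar\Pi z+\Pi'\bar\Pi(y-z).$$

It then also contains $\Pi u+\bar\Pi x=x+B(y-z)$. Since $0\in H$ and $\Pi'\Pi H\subset H$, we obtain $x\pm Dy\in H$.

Let $\mathcal T$ be the additive group generated by $DH=DH_1$. The range of $D$ lies in that of $\Pi$. Hence $\mathcal T\subset H_1$ and $H_1+\mathcal T=H_1$.

*Step 3: $\mathcal T$ is a finite-dimensional vector space.*

For $t\in\mathcal T$, the density $p_{\gamma,t}$ is proportional to $e^{t_\gamma}p_{\gamma,o}$. By Step 1,

$$d_\gamma(t,\widetilde t)=\tfrac18\operatorname{Var}_{\gamma,o}(t_\gamma-\widetilde t_\gamma).\tag{A.5}$$

So $t\mapsto t_\gamma$ is an additive homeomorphism of $\mathcal T\subset H_1$ onto a subgroup $\mathcal T_\gamma$ of the Hilbert space $L^2(P_{\gamma,o})$ modulo constants.

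On $H_1$, the map $D$ is a composition of coordinate projections, so it does not increase $d_\gamma$. Thus $DH_1$ is path-connected and contains zero. It follows that $\mathcal T_\gamma$ is path-connected. By local compactness of $H_1$ and (A.5), a small ball in $\mathcal T_\gamma$ is totally bounded. The closure of $\mathcal T_\gamma$ is therefore a connected, locally compact abelian group.

Every such group is the product of some $\mathbb R^j$ and a compact group ([14], Theorem 9.14). A Hilbert space has no nontrivial compact subgroup, and a continuous additive map on $\mathbb R^j$ is linear. So the closure is a finite-dimensional subspace. A path-connected subgroup of a Euclidean space is a linear subspace [24]. Hence $\mathcal T_\gamma$ is itself a finite-dimensional subspace.

Finally, the maps $t_\gamma\mapsto t_{\widetilde\gamma}$ are continuous and additive, hence linear. So $\mathcal T$ is a finite-dimensional subspace of $V^\Gamma$.

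*Step 4: $\mathcal T$ is a Gaussian factor of $H_1$.*

The map $D$ sends $\mathcal T$ into itself. It is one-to-one there, because $D^2v=0$ implies $Dv=0$. By the Cayley–Hamilton theorem, some polynomial $e$ in $D$ with no constant term is the identity on $\mathcal T$.

The components of elements of $\mathcal T$ span $DV$. Thus $e$ is a projection of $V$ onto $DV$, with $eH_1=\mathcal T$ and $D(1-e)=0$. By Step 1, $eV$ and $(1-e)V$ are independent. By Step 2, for $x,y\in H_1$,

$$ex+(1-e)y=y+(ex-ey)\in H_1.$$

Apply Lemma A.2(b) to the submodel $H_1$, whose space of log-likelihood ratios is $\Pi V$. We obtain the factorization $H_1=\mathcal T\times(1-e)H_1$. Its first factor is Gaussian by Steps 1 and 3.

*Step 5: conclusion.*

Since $H_1$ is indecomposable and not Gaussian, $\mathcal T=\{0\}$. Hence $D=0$ and $\Pi$ commutes with $\Pi'$. By Lemma A.2(b), $\Pi'$ then factorizes $H_1$, so $\Pi'\Pi$ equals $0$ or $\Pi$.

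This applies to each projection $\Pi_c'$ of the second factorization, and these sum to one. Hence $\Pi_b'\Pi=\Pi\Pi_b'=\Pi$ for one index $b$, and $\Pi_c'\Pi=0$ for the others. This is part (a).

If factor $b$ is indecomposable, then $\Pi$ factorizes it in the same way, which forces $\Pi=\Pi_b'$. The two factors through $o$ are then the same submodel. This is part (b). □

PROOF OF COROLLARY 3.1. Each nontrivial factor contains an arc. So a factorization with $n$ nontrivial factors embeds $[0,1]^n$ in $H$, and $n$ is at most the dimension of the ambient Euclidean space. A factorization with the largest $n$ has indecomposable factors. By Lemma A.2(a), the product of its Gaussian factors is Gaussian. This proves existence.

If $\phi$ is a symmetry, the coordinates of $\phi\eta$ define a second factorization, with factors isomorphic to those of the first. Split both Gaussian factors into indecomposable ones. These are Gaussian, since their parameter sets are linear images of a finite-dimensional subspace of $V^\Gamma$ with jointly normal components.

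Now apply Theorem 3.1(b) in both directions. By Lemma A.1(a), it matches the projections for the non-Gaussian factors one to one. This gives $\pi$ and the $\psi_a$. The complementary projections then also coincide, so the two Gaussian coordinates parametrize the same submodel. By (3.1), its embedding in $V^\Gamma$ is affine and one-to-one in each parametrization. Hence $\phi_0$ is affine. □

**Proofs of results stated in Section 4.** Call an indecomposable factor *essential* if it is neither Gaussian nor transitive. A product of transitive factors is transitive, by Lemma A.1(c). So a regular unit that is not Gaussian–transitive has an essential factor in any factorization into indecomposable factors.

LEMMA A.3. *Let $\Xi_1,\ldots,\Xi_n$ be regular models that are not transitive. There exist continuous functions $f_a:\Xi_a\to[0,\infty)$, disjoint nondegenerate compact intervals $I_a\subset(0,\infty)$, and paths $\beta_a:[-1,1]\to\Xi_a$ such that:*

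(a) *each $f_a$ has a zero, and $f_b\circ\psi=f_a$ for every isomorphism $\psi:\Xi_a\to\Xi_b$;*

(b) *$f_a\circ\beta_a$ takes values in $I_a$ and sends $-1$ and $1$ to its two endpoints.*

PROOF. Fix $\gamma$. Symmetries are isometries of the Hellinger metric at $\gamma$. We use the theorem of van Dantzig and van der Waerden ([17], Chapter I, Theorem 4.7 and its proof): if a sequence of surjective isometries of a connected, locally compact metric space converges at one point, then a subsequence converges pointwise to a surjective isometry. Since $h$ is continuous in total variation, such a limit of symmetries is a symmetry. Hence the orbits of the symmetry group are closed.

In one model from each isomorphism class, choose an orbit and let $f$ be the distance to it. This function is continuous and invariant. It has a zero and is not identically zero. Transport it to the other models in the class. By Lemma A.1(b), the result does not depend on the isomorphism used. This proves (a).

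The ranges of the $f_a$ contain a common interval $[0,\delta]$, $\delta>0$. Choose the $I_a$ inside $(0,\delta)$ and take a path from $f_a=0$ to $f_a=\delta$. Stop it when $f_a$ first reaches the upper endpoint of $I_a$. Start it at the last earlier time at which $f_a$ equals the lower endpoint. This proves (b). □

We also use the Borsuk–Ulam theorem [19]: if $n>k$, a continuous map from the boundary of $[-1,1]^n$ to $\mathbb R^k$ takes the same value at some pair $s,-s$.

PROOF OF THEOREM 4.1. For part (a), split each unit into indecomposable factors. This factorizes the product model. Let $\Xi_1,\ldots,\Xi_n$ be all its essential factors. It suffices to show that $n\leq k$.

Suppose $n>k$. Let $\eta(s)$ have coordinate $\beta_a(s_a)$ in $\Xi_a$, with the remaining coordinates fixed. There is a boundary point $s$ with $\lambda(\eta(s))=\lambda(\eta(-s))$. So some symmetry sends $\eta(s)$ to $\eta(-s)$.

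Choose $a$ with $|s_a|=1$. By Corollary 3.1, the symmetry maps $\Xi_a$ isomorphically onto a factor, which must be an essential factor $\Xi_b$. Then

$$f_a(\beta_a(s_a))=f_b(\beta_b(-s_b)).\tag{A.6}$$

The intervals are disjoint, so $b=a$. But then (A.6) equates the two endpoints of $I_a$, a contradiction.

For part (b), $G^N$ acts by symmetries by Lemma A.1(c). Consider the Gaussian factor of one unit and a weight $\sum_j\alpha_j\delta_{\gamma_j,\zeta^j}$, with the $\alpha_j$ and $\gamma_j$ fixed. By (3.1) and (A.4), its transform is a polynomial of degree at most two in $(\zeta^j)_j$. The transform for $N$ units is the sum of this polynomial over $i$. It depends only on the sums $\sum_i\zeta_i^j$ and $\sum_i\zeta_i^j\zeta_i^{l\prime}$, which $O_N^1$ preserves.

Two $N\times r$ matrices lie in the same $O_N^1$-orbit exactly when they have the same column means and the same centered Gram matrix. The group $G^N$ is transitive on $\Xi^N$. So $(\bar\zeta,\Lambda)$ is a maximal invariant. It is continuous because, as in (A.5), $d_\gamma$ on the Gaussian factor is a positive definite quadratic form in $\zeta-\widetilde\zeta$. □

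PROOF OF THEOREM 4.2. Split the unit into indecomposable factors, and suppose that one of them, $\Xi$, is essential. Apply Lemma A.3 to $n=k+1$ copies of $\Xi$. The functions $f_a$ coincide. Call this function $f$, and transport it to every model isomorphic to $\Xi$. Choose $o\in H$ so that $f=0$ in each factor of the unit that is isomorphic to $\Xi$.

For $N\geq n$, obtain $\eta^N(s)$ from $(o,\ldots,o)$ by replacing the $\Xi$-coordinate of unit $a$ with $\beta_a(s_a)$, for each $a\leq n$. By the Borsuk–Ulam theorem, there are boundary points $s^N$ and $\varepsilon_N$-symmetries $\phi_N$ with

$$\phi_N\eta^N(s^N)=\eta^N(-s^N).$$

Take all limits along a fixed free ultrafilter. Let $s=\lim s^N$, and choose $a$ with $|s_a|=1$.

*Step 1: a limit model with an exact symmetry.*

Index the $N$th product model by sequences $x=(x^N)\in\prod_NH^N$, through the term $x^N$. Equivalence classes of experiments on a fixed parameter set are compact under pointwise convergence of Hellinger transforms ([18], Chapter 3; [22], Chapter 7). So there is an experiment $\{\mathbf P_x\}$ whose Hellinger transforms are the limits of those of the product models.

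Let $\mathbf H$ be the set of $x$ for which $\mathbf P_x$ and $\mathbf P_{\mathbf o}$ are mutually absolutely continuous, where $\mathbf o$ has every coordinate equal to $o$. Identify sequences with the same $\mathbf P_x$. Then $\mathbf H$ indexes a model. Recall that two laws are mutually absolutely continuous exactly when

$$\int p^\alpha\widetilde p^{\,1-\alpha}\to1\quad\text{as }\alpha\to0\text{ and as }\alpha\to1.\tag{A.7}$$

Both sequences $(\eta^N(\pm s^N))$ lie in $\mathbf H$. They differ from $\mathbf o$ in only $n$ coordinates, and these converge.

Markov kernels do not decrease Hellinger transforms. For fixed exponents, these transforms are uniformly continuous in total variation. Thus the bijection $\phi=(\phi_N)$ preserves the limiting transforms, and hence mutual absolute continuity. It sends one point of $\mathbf H$ into $\mathbf H$. Therefore it is a symmetry of $\mathbf H$.

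*Step 2: factors of the limit model.*

Let $S=(S_N)$, where $S_N$ is a set of indecomposable factors of the $N$th product model. Let $x_S$ reset the coordinates outside $S_N$ to their values at $o$. The log transforms are nonpositive and additive over $S_N$ and its complement. By (A.7), $x\in\mathbf H$ if and only if $x_S,x_{S^c}\in\mathbf H$. Additivity also shows that $x\mapsto(x_S,x_{S^c})$ is a factorization $\mathbf H=\mathbf H_S\times\mathbf H_{S^c}$.

Suppose $S_N=\{j_N\}$ is a singleton. Along the ultrafilter, $j_N$ is a copy of one fixed factor $\Xi'$ of the unit. We claim that $x\mapsto\lim x^N_{j_N}$ is an isomorphism of $\mathbf H_S$ onto $\Xi'$. By continuity of $h$, it suffices to show that this limit exists.

If it does not, then $x^N_{j_N}$ lies outside each compact set along the ultrafilter. Since $\Xi'$ is $\sigma$-compact and locally compact, we can extract a subsequence that eventually leaves every compact set. We can also arrange that its Hellinger transforms against $o$ converge to their ultrafilter limits at all rational exponents. By convexity they converge at all exponents in $(0,1)$. The limit satisfies (A.7), so the subsequence is mutually contiguous with the law at $o$. This contradicts properness.

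*Step 3: the contradiction.*

By Step 2, the $\Xi$-coordinate of unit $a$ is a factor of $\mathbf H$ isomorphic to $\Xi$. So Theorem 3.1 applies to it.

Take $x\neq y$ in $\mathbf H$ that differ only in this factor, and let $d=d_\gamma(x,y)>0$. Let $d_{N,j}$ be the value of $d_\gamma$ between the $j$th coordinates of $\phi_Nx^N$ and $\phi_Ny^N$. Then $\lim\sum_jd_{N,j}=d$. Apply Theorem 3.1(a) to the factorization $x\mapsto((\phi x)_S,(\phi x)_{S^c})$. It gives

$$\lim\sum_{j\in S_N}d_{N,j}\in\{0,d\}\quad\text{for every }S.$$

If $\lim\max_jd_{N,j}=0$, some choice of $S$ would give the limit $d/2$. So the maximum, attained at $j_N$ say, has a positive limit. For $S_N=\{j_N\}$, the index selected by Theorem 3.1 must then be that of $\mathbf H_S$, which is indecomposable by Step 2.

By Theorem 3.1(b), $\phi$ induces an isomorphism from $\Xi$ onto a factor of the unit. It sends $\beta_a(s_a)$ to the limit of the $j_N$th coordinate of $\eta^N(-s^N)$. That limit is either a coordinate of $o$ or some $\beta_b(-s_b)$. In the first case $f$ vanishes there, which is impossible because $f(\beta_a(s_a))>0$. The second case gives (A.6), which is impossible as before. □

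PROOF OF PROPOSITION 4.1. A Gaussian–transitive model remains so when restricted to one $\gamma$. So fix $\gamma$ and suppose that the restriction is Gaussian–transitive. The law of every statistic has an atom. Hence no statistic is nondegenerate normal, and the model must be transitive.

Let $R=(p_{\eta_j}/p_o)_j$, where $\{\eta_j\}$ is a countable dense subset of $H$. Then $R$ generates $\mathcal S$ modulo null sets, and $F=\{R=R(y)\}$ is an atom of $\mathcal S$. Likelihood ratios are almost surely constant on $F$, so

$$P_\eta(F)=P_o(F)\,P_\eta\{y\}/P_o\{y\}.$$

This is continuous and not constant on a connected set. It therefore takes uncountably many values.

On the other hand, some symmetry sends $o$ to $\eta$, and its automorphism of $\mathcal S$ permutes the atoms. So $P_\eta(F)$ is the $P_o$-mass of an atom. There are only countably many atoms, a contradiction. □

PROOF OF PROPOSITION 4.2. If $f$ is normal, the model has the form $N(\mu_\gamma+A_\gamma\eta,\Sigma_\gamma)$ and is Gaussian.

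Conversely, the model is regular, and it is indecomposable because $H=\mathbb R$. If it is Gaussian–transitive, it is therefore transitive or Gaussian.

As $\eta\to\infty$, we have $y_2/y_1\to_p1+\rho$. So the Hellinger affinity of $P_{\gamma,\eta}$ and $P_{\widetilde\gamma,\eta}$ tends to zero when $\rho\neq\widetilde\rho$. Symmetries preserve this positive affinity. Hence the model is not transitive.

Suppose it is Gaussian, with coordinate $\zeta(\eta)$. Fix $\gamma$ and rescale so that $\sigma=1$. The map $\zeta$ is a homeomorphism of $\mathbb R$ onto $\mathbb R^r$, so $r=1$ and $\zeta$ is monotone. The quantity $d_\gamma(\eta,\widetilde\eta)$ is proportional to $(\zeta(\eta)-\zeta(\widetilde\eta))^2$ and depends only on $\eta-\widetilde\eta$. Thus $\zeta$ is affine. By (3.1),

$$\sum_t\{\ln f(u_t+\eta)+\ln f(u_t-\eta)-2\ln f(u_t)\}$$

is almost surely constant for each $\eta$. By continuity, all third differences of $\ln f$ vanish. So $\ln f$ is quadratic. □

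**Proofs of results stated in Section 5.**

PROOF OF THEOREM 5.1. For part (a), let $\mathcal X=\sigma(X)$. Let $\mathcal Z$ be generated by the ratios $p_{\gamma,0,\xi}/p_{\gamma,0,\widetilde\xi}$, and put $\mathcal F=\mathcal X\vee\mathcal Z$. By Lemma A.2, $\mathcal X$ and $\mathcal Z$ are independent under every $Q_w$. By (A.3), $p_{\gamma,\zeta,\xi}/p_{\gamma,0,\xi}$ does not depend on $\xi$. Hence each $\tau_g$, $g\in G$, fixes $X$. It also maps $\mathcal Z$ onto itself.

Fix $P_0=P_{\gamma_0,0,\xi_0}$. Let $u_{\gamma,\zeta}$ and $z_{\gamma,\xi}$ be the densities of $P_{\gamma,\zeta,\xi}$ relative to $P_0$ on $\mathcal X$ and on $\mathcal Z$. Then

$$\frac{dP_{\gamma,\zeta,\xi}}{dP_0}=u_{\gamma,\zeta}\,z_{\gamma,\xi}\,\chi_\gamma,\qquad\chi_\gamma=\frac{p_{\gamma,\eta}/p_{\gamma_0,\eta}}{E_{\gamma_0,\eta}(p_{\gamma,\eta}/p_{\gamma_0,\eta}\mid\mathcal F)}.$$

The last expression does not depend on $\eta$, because likelihood ratios with a common $\gamma$ are $\mathcal F$-measurable. So $\chi_\gamma$ is invariant.

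We now use Stein's argument on invariance and sufficiency [12]. Let $F$ be bounded and invariant. Then $E_{\gamma_0,0,\xi}(F\mid\mathcal Z)$ does not depend on $\xi$, and so it is invariant too. The orthogonal projection $E_0(\cdot\mid\mathcal Z)$ thus preserves $L^2(\mathcal M)$, and hence commutes with $E_0(\cdot\mid\mathcal M)$. Therefore $\bar z_\gamma=E_0(z_{\gamma,\xi_0}\mid\mathcal M)$ is $\mathcal Z$-measurable.

By transitivity, the law on $\mathcal M$ does not depend on $\xi$. Its density is $u_{\gamma,\zeta}b_\gamma$, where $b_\gamma=\chi_\gamma\bar z_\gamma$. A geometric mean of these densities is some $Q_w$ reweighted by a $\mathcal Z$-measurable function. By independence, this reweighting leaves the law of $X$ normal. So the reduced model is Gaussian.

For part (b), the compact group $O_N^1$ acts by symmetries on the reduced product model, by Theorem 4.1(b). It fixes the reference parameter $\zeta=0$. The invariant likelihood is therefore the Haar average of the likelihood over the orbit of $\zeta$.

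Let $\widetilde X$ and $\widetilde\zeta$ be the centered data and parameter matrices, written in an orthonormal basis of the $n$-dimensional space orthogonal to the vector of ones. Expand the normal exponent. All its terms appear in (5.1), except the cross term $\operatorname{tr}(\widetilde\zeta'O'\widetilde X\Sigma^{-1}A)$, where $O$ is the rotation. Use the polar decompositions

$$\widetilde\zeta=\sqrt n\,E_1\Lambda^{1/2},\qquad\widetilde X\Sigma^{-1}A=\sqrt n\,E_2(A'\Sigma^{-1}W\Sigma^{-1}A)^{1/2},$$

where $E_1$ and $E_2$ have orthonormal columns. The matrix $E_1'O'E_2$ has the law of $U$. Averaging gives (5.1). □

PROOF OF THEOREM 5.2. Write

$$N^{-1}\ln L_N(\theta)=q_N(\theta,\widehat m)+N^{-1}\sum_i\ln b_\gamma(M_i).$$

*Step 1: choice of incidental parameters.*

The invariant likelihood ratio process has the same law at all points of an orbit. We may thus choose a convenient point. Let $\epsilon_{Ni}$ cycle through $\{-1,1\}^r$, and then center and rescale so that $\sum_i\epsilon_{Ni}=0$ and $\sum_i\epsilon_{Ni}\epsilon_{Ni}'=nI_r$. This changes each vector by $O(1/N)$. Take $\zeta_i=\bar\zeta+\Lambda^{1/2}\epsilon_{Ni}$.

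Under $\theta_N^*$ these parameters are bounded, and their empirical distribution tends to $\nu$. By (ii), uniform laws of large numbers apply to $\ln b_\gamma$ and its first two derivatives. By Lyapunov's theorem,

$$\Big(\sqrt N(\widehat m-m(\theta_N^*)),\ N^{-1/2}\sum_is_{\gamma_N^*}(M_i)\Big)\to_dN(0,\operatorname{diag}(\Omega,\mathcal I_b)).\tag{A.8}$$

The covariance between the two blocks vanishes by (iii).

*Step 2: the Wishart term.*

For $n\geq2r$, the density of $U$ is proportional to $|I_r-U'U|^{(n-2r-1)/2}$ on the set $U'U<I_r$ ([7], Chapter 7). Define

$$\Phi_C(U)=\operatorname{tr}CU+\tfrac12\ln|I_r-U'U|=\operatorname{tr}CU+\tfrac12\ln\begin{vmatrix}I_r&U\\U'&I_r\end{vmatrix}.$$

The second form shows that $\Phi_C$ has a negative definite Hessian. It tends to $-\infty$ at the boundary. So it has a unique maximizer $U(C)$, which is smooth in $C$.

Put $F(C)=\Phi_C(U(C))$ and $F_n=n^{-1}\ln J_n$. Consider the law of $U$ tilted by $\exp(n\operatorname{tr}CU)$. The gradient of $F_n$ is the mean of $U'$ under this law, and its Hessian is $n$ times the covariance. By Laplace's method, the first two moments of $\sqrt n(U-U(C))$ converge to those of a centered normal law with covariance $(-\nabla^2\Phi_C(U(C)))^{-1}$. The convergence is uniform for bounded $C$. Since $F_n(0)=F(0)=0$, we obtain, locally uniformly,

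$$F_n\to F,\qquad\sqrt n(\nabla F_n-\nabla F)\to0,\qquad\nabla^2F_n\to\nabla^2F.$$

It follows that $q_N$ converges locally uniformly to a continuous function $q$. Near $(\theta^*,m(\theta^*))$, the matrices under the square roots in (5.1) are positive definite. In that neighborhood, $\sqrt N(\nabla q_N-\nabla q)\to0$ and $\nabla^2q_N\to\nabla^2q$ uniformly.

*Step 3: consistency.*

For any $\theta$ and $\widetilde\theta$, the likelihood ratio of $\widehat m$ is $\exp N\{q_N(\theta,\widehat m)-q_N(\widetilde\theta,\widehat m)\}$. Let $\mathcal B$ be a small ball about $m(\widetilde\theta)$. Since $P_{\widetilde\theta}(\widehat m\in\mathcal B)\to1$, a change of measure gives

$$\inf_{\mathcal B}\{q(\theta,\cdot)-q(\widetilde\theta,\cdot)\}\leq\liminf N^{-1}\ln P_\theta(\widehat m\in\mathcal B).$$

The right-hand side is nonpositive. If $m(\theta)\neq m(\widetilde\theta)$, Chernoff's bound shows that it is at most some fixed negative number for all small $\mathcal B$. Shrinking the ball yields

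$$q(\theta,m(\widetilde\theta))\leq q(\widetilde\theta,m(\widetilde\theta)),\quad\text{strictly if }m(\theta)\neq m(\widetilde\theta).\tag{A.9}$$

Now $N^{-1}\ln\{L_N(\theta)/L_N(\theta^*)\}$ converges in probability, uniformly on $\Theta$, to the continuous function

$$q(\theta,m(\theta^*))-q(\theta^*,m(\theta^*))+\int E_{\gamma^*,\zeta}\ln(b_\gamma/b_{\gamma^*})\,d\nu(\zeta).$$

By (A.9), Jensen's inequality and (iv), its unique maximizer is $\theta^*$. Hence $\widehat\theta_N\to_p\theta^*$.

*Step 4: the information identity.*

By (A.9), the derivative of $q$ in its first argument vanishes at $(\theta,m(\theta))$ for all $\theta$ near $\theta^*$. Let $\Psi=\partial^2q/\partial\theta\,\partial m'$ at $(\theta^*,m(\theta^*))$. Differentiating this identity and using Step 2 gives

$$-\frac{\partial^2q}{\partial\theta\,\partial\theta'}=\Psi\dot m,\qquad\sqrt N\,\frac{\partial q_N(\theta_N^*,\widehat m)}{\partial\theta}=\Psi\sqrt N(\widehat m-m(\theta_N^*))+o_p(1).$$

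With the choice in Step 1, the laws of $(X_1,\ldots,X_N)$ under $\theta^*$ and $\theta^*+t/\sqrt N$ are normal products whose means and variances differ by $O(N^{-1/2})$ in each unit. They are therefore contiguous. By Le Cam's third lemma, the limiting mean of $\sqrt N(\widehat m-m(\theta^*))$ under the alternative is $\Omega\Psi't$. Direct calculation gives $\dot mt$. Hence

$$\Psi=\dot m'\Omega^{-1},\qquad\Psi\dot m=\Psi\Omega\Psi'=\dot m'\Omega^{-1}\dot m.$$

Combining this with (A.8) and (iii), we obtain

$$N^{-1/2}\frac{\partial\ln L_N(\theta_N^*)}{\partial\theta}\to_dN(0,\mathcal I),\qquad N^{-1}\frac{\partial^2\ln L_N(\theta)}{\partial\theta\,\partial\theta'}\to_p-\mathcal I.$$

The second limit is uniform on shrinking neighborhoods of $\theta^*$. Taylor expansions give parts (a) and (b).

*Step 5: the minimax bound.*

The set over which the supremum in (c) is taken is a union of orbits. On each orbit, the largest risk is at least the Haar average of the risk. This average is the risk under the mixture law of $(M_1,\ldots,M_N)$, whose density is proportional to $L_N(\theta)$. By part (b), the mixture experiment is locally asymptotically normal with information $\mathcal I$. The Hájek–Le Cam local asymptotic minimax theorem ([18]; [23], Chapters 8 and 9) then gives the lower bound $E\ell(Z)$.

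Part (a) holds along every sequence $\theta_N^*\to\theta^*$. So the risk of MILE converges to $E\ell(Z)$ uniformly on each of the neighborhoods in (c). □
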